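\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath,cite}
\usepackage[margin=1.1in]{geometry}

\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof \ }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Asymptotic existence of generalized Bhaskar Rao designs\\[3pt] over all finite groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip12pt

\noindent {\bf Abstract:} A generalized Bhaskar Rao design is a block design whose incidences are signed by the elements of a finite group in a balanced way. We solve the asymptotic existence problem for these designs for every block size $k$, with a threshold that does not depend on the group: there is a constant $v_0(k)$ such that, for every finite group $G$, every $\lambda$ and every $v\geq v_0(k)$, the elementary necessary conditions for a GBRD$(v,k,\lambda;G)$ are sufficient. Along the way we show that every finite group has a difference matrix with $k$ rows whose index depends on $k$ only. For block size three it has been conjectured that the necessary conditions are always sufficient. We prove that this conjecture has at most finitely many exceptions $(v,\lambda,G)$.

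\section{Introduction}

All groups in this paper are finite. The letter $G$ always stands for a multiplicative group, not necessarily abelian, and $n$ for its order. Its abelianization $A=G/G'$ is written additively. For $Y\subseteq G$ we write $\sum Y$ for the sum in $A$ of the images of the elements of $Y$, and we put $s=\sum G$. Inversion permutes $G$, so $2s=0$. By \cite{hp}, $s\neq 0$ if and only if the Sylow $2$-subgroups of $G$ are nontrivial and cyclic. Families may contain repeated members, and $[v]$ means $\{1,2,\ldots,v\}$.

Let $v\geq k\geq 3$. A {\em block} is a $k$-subset $K$ of $[v]$, called its {\em support}, together with a map $\beta:K\rightarrow G$. For distinct $i,j\in K$, the {\em label} of the block on $(i,j)$ is $\beta(i)\beta(j)^{-1}$. A {\em generalized Bhaskar Rao design}, or GBRD$(v,k,\lambda;G)$, is a family of blocks in which every ordered pair of distinct points receives every element of $G$ as a label exactly $\lambda/n$ times. We call $m=\lambda/n$ the {\em multiplicity} of the design.

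The supports of a GBRD$(v,k,\lambda;G)$ form a $(v,k,\lambda)$-BIBD. Developing the blocks under $G$ gives a group divisible design of type $n^v$ and index $m$ on which $G$ acts, regularly on each class. When $v=k$, the design is a $(G,k,m)$ {\em difference matrix}: a $k\times mn$ array $(d_{a,c})$ over $G$ such that, for any two rows $a\neq b$, the quotients $d_{a,c}d_{b,c}^{-1}$ cover $G$ exactly $m$ times. See \cite{dl} for background. The following conditions are standard; (N4) is due to Drake \cite{drake}.

\begin{proposition}\label{prop:nec}
If a GBRD$(v,k,\lambda;G)$ exists, then
\begin{itemize}
\item[{\rm (N1)}] $\lambda\equiv 0\pmod{n}$;
\item[{\rm (N2)}] $\lambda(v-1)\equiv 0\pmod{k-1}$ and $\lambda v(v-1)\equiv 0\pmod{k(k-1)}$;
\item[{\rm (N3)}] $\lambda v(v-1)\equiv 0\pmod{8}$ whenever $k$ is odd and $n$ is even;
\item[{\rm (N4)}] $\lambda\equiv 0\pmod{2n}$ whenever $v=k$ and $s\neq 0$.
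\end{itemize}
\end{proposition}

\Proof (N1) is part of the definition, and (N2) holds in any BIBD. If $4\mid n$, then (N3) follows from (N1). If $n\equiv 2\pmod 4$, then $G$ has a subgroup of index $2$. A block with $j$ values outside this subgroup has $j(k-j)$ unordered pairs whose label lies outside it, an even number when $k$ is odd. The total over all blocks is $\lambda v(v-1)/4$, which gives (N3). Finally let $v=k$. In every block the labels on $(1,2)$ and $(2,3)$ multiply to the label on $(1,3)$. Summing in $A$ gives $ms+ms=ms$, and (N4) follows. \qed

We say that $(v,k,\lambda;G)$ is {\em admissible} if (N1)--(N4) hold. For fixed $v$, $k$ and $G$, the admissible multiplicities are the multiples of the least one, and the least one divides $8k(k-1)$.

Existence has mostly been studied for one block size and one class of groups at a time. For $k=3$, admissibility is sufficient over abelian groups \cite{ggss}, over groups of odd order and supersolvable groups \cite{acpp}, over nilpotent and semi-dihedral groups \cite{acnp11}, and over groups of order $2^a3^b$ \cite{acnp17}. It has been conjectured to be sufficient over every finite group (see the papers of Abel, Combe, Nelson and Palmer \cite{acnp11,acnp17}). The case $v=3$, $\lambda=n$ is the Hall--Paige conjecture \cite{hp}, which was proved by Wilcox, Evans and Bray \cite{wilcox,evans,bray} using the classification of finite simple groups. For $k=4$ and $k=5$ there are results over special groups, for example \cite{ggs,cgs}.

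For trivial $G$, Wilson's theorem \cite{w75} settles all large $v$. For a fixed nontrivial $G$, a GBRD is a decomposition of an edge-coloured complete digraph with $n$ colours, so the general theorems of Lamken and Wilson \cite{lw} and of Keevash \cite{k2} are relevant. Their thresholds depend on the number of colours, and so they leave infinitely many groups undecided at each value of $v$. Our aim is to remove this dependence.

\begin{theorem}\label{thm:main}
For every $k\geq 3$ there is a constant $v_0(k)$ such that, for every finite group $G$, every $\lambda\geq 1$ and every $v\geq v_0(k)$, a GBRD$(v,k,\lambda;G)$ exists if and only if $(v,k,\lambda;G)$ is admissible.
\end{theorem}

\begin{theorem}\label{thm:index}
For every $k\geq 3$ and $v\geq k+2$ there is a constant $m_0(v,k)$ such that, for every finite group $G$ and every $\lambda\geq m_0(v,k)|G|$, a GBRD$(v,k,\lambda;G)$ exists if and only if $(v,k,\lambda;G)$ is admissible.
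\end{theorem}

\begin{theorem}\label{thm:three}
Up to isomorphism of $G$, there are only finitely many admissible $(v,3,\lambda;G)$ for which no GBRD$(v,3,\lambda;G)$ exists.
\end{theorem}

In Section 2 we solve the defining equations of a GBRD modulo a fixed integer, using each label a bounded number of times. In Section 3 we correct this to a true design, which proves Theorem \ref{thm:index} and gives difference matrices of bounded index. Section 4 passes from bounded multiplicity to the least admissible multiplicity by means of finite fields, and proves Theorem \ref{thm:main}. These three sections use no structure theory of finite groups beyond the elementary facts above. In Section 5 we treat the remaining values of $v$ for $k=3$ with a theorem of M\"uyesser and Pokrovskiy \cite{mp}.

The overall plan (signed designs, large index, finite fields, closure) is Wilson's \cite{w73,w75}. The work lies in keeping every step bounded as $G$ varies. For this we adapt the greedy choice of a sparse generating family used by Keevash, Sah and Sawhney \cite{kss} and by Keevash \cite{k3}, and combine it with the Beck--Fiala theorem \cite{bf}.

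\section{Basic lemmas and solutions modulo $N$}

We view a block $(K,\beta)$ as the set of {\em vertices} $\{(i,\beta(i)):i\in K\}\subseteq [v]\times G$. A set of vertices is {\em transversal} if their first coordinates are distinct. Thus the blocks are the transversal $k$-sets. Let
$$X=\{(i,j,g):1\leq i<j\leq v,\ g\in G\},$$
and call the elements of $X$ {\em cells}. For $i<j$, the {\em type} of the pair of vertices $\{(i,x),(j,y)\}$ is the cell $(i,j,xy^{-1})$. A transversal set {\em covers} the types of its pairs, and these types are distinct. We shall use two simple facts.
\begin{itemize}
\item[(F1)] For a fixed vertex $(i,x)$ and $j\neq i$, the $n$ pairs $\{(i,x),(j,y)\}$, $y\in G$, have distinct types.
\item[(F2)] The right translations $(i,x)\mapsto(i,xg)$ preserve types, and are transitive on the pairs of any one type.
\end{itemize}
For a block $B$, let $\partial B\in\Z^X$ be the indicator vector of the cells it covers. Extend $\partial$ additively to families and to integer combinations of blocks. A family $\mathfrak{B}$ is a GBRD of multiplicity $m$ exactly when $\partial\mathfrak{B}=m\one$, where $\one$ is the all-one vector.

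\subsection{Linear invariants}

\begin{lemma}\label{lem:signed}{\rm \cite{gj,w73}}
Let $v\geq k$ and suppose {\rm (N2)} holds. Then there are integers $w_K$, indexed by the $k$-subsets $K$ of $[v]$, such that $\sum_{K\supseteq\{i,j\}}w_K=\lambda$ for all $i\neq j$.
\end{lemma}

The cited papers prove this for $v\geq k+2$. For $v=k$ take $w_K=\lambda$. For $v=k+1$, (N2) gives $k-1\mid\lambda$, and we take $w_K=\lambda/(k-1)$.

\begin{lemma}\label{lem:inv}
Let $(v,k,mn;G)$ be admissible and let $N\geq 2$. Then $m\one$ is congruent modulo $N$ to an integer combination of vectors $\partial B$.
\end{lemma}

\Proof Put $\lambda=mn$. Every subgroup of $\Z_N^X$ equals its double annihilator. So it suffices to take a function $f:X\rightarrow\Z_N$ that sums to zero over the cells of each block, and to show that $m\sum_{x\in X}f(x)=0$. For $i<j$ put $f_{ij}(g)=f(i,j,g)$ and $f_{ji}(g)=f_{ij}(g^{-1})$. Then the value of $f$ on the type of $\{(i,x),(j,y)\}$ is $f_{ij}(xy^{-1})$ for all $i\neq j$.

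Consider four blocks that agree outside $i$ and $j$, with $\beta(i)\in\{g,1\}$ and $\beta(j)\in\{h^{-1},1\}$. In their alternating sum all pairs except $\{i,j\}$ cancel, and we get
$$f_{ij}(gh)-f_{ij}(g)-f_{ij}(h)+f_{ij}(1)=0.$$
Hence $f_{ij}=\chi_{ij}+c_{ij}$, where $c_{ij}=c_{ji}$ is a constant and $\chi_{ij}=-\chi_{ji}$ is a homomorphism $G\rightarrow\Z_N$. We may regard $\chi_{ij}$ as defined on $A$. Using the blocks in which all values, or all values but one, equal $1$, we obtain
\begin{equation}\label{eq:rel}
\sum_{\{i,j\}\subseteq K}c_{ij}=0,\qquad \sum_{j\in K\setminus\{i\}}\chi_{ij}=0\quad (i\in K)
\end{equation}
for every $k$-set $K$. Now
$$m\sum_{x\in X}f(x)=\lambda\sum_{i<j}c_{ij}+m\sum_{i<j}\chi_{ij}(s).$$
The first term vanishes by (\ref{eq:rel}) and Lemma \ref{lem:signed}. If $v=k$, the second term vanishes because $ms=0$ by (N4).

Let $v>k$. Comparing two sets $K$ that contain $i$ and differ in one point, we see from (\ref{eq:rel}) that $\chi_{ij}$ does not depend on $j$. Call it $\chi_i$. Then $\chi_i=-\chi_j$ for all $i\neq j$. As $v\geq3$, all $\chi_i$ equal a single homomorphism $\chi$ with $2\chi=0$, and $(k-1)\chi=0$ by (\ref{eq:rel}). If $\chi=0$ we are done. Otherwise $k$ is odd, $n$ and $N$ are even, and $\chi$ takes the value $N/2$ on half of $G$ and $0$ on the other half. The second term is then
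$$m\binom{v}{2}\cdot\frac{n}{2}\cdot\frac{N}{2}=\frac{\lambda v(v-1)}{4}\cdot\frac{N}{2},$$
which is zero in $\Z_N$ by (N3). \qed

\subsection{A sparse generating family}

Lemma \ref{lem:inv} gives no control over how often a cell is used. The next lemma supplies it.

\begin{lemma}\label{lem:gen}
For $k\geq3$ and $N\geq2$ there is a constant $C=C(k,N)$ with the following property. For every group $G$ and every $k$-set $K\subseteq[v]$ there is a family $\mathfrak{A}_K$ of blocks with support $K$ such that
\begin{itemize}
\item[$(1)$] every cell is covered by at most $C$ members of $\mathfrak{A}_K$;
\item[$(2)$] for every block $B$ with support $K$, the vector $\partial B$ lies in the subgroup $\Lambda$ of $\Z_N^X$ generated by the vectors $\partial B'$, $B'\in\mathfrak{A}_K$.
\end{itemize}
\end{lemma}

\Proof All blocks in this proof have support $K$. Put $r=\binom{k}{2}$, $\varepsilon=1/(4k^3)$ and $D=\lceil r^2\varepsilon^{-1}\log_2N\rceil$. There are $rn$ cells over $K$.

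Start with the empty family, and call a cell {\em heavy} once it is covered by $D$ members. As long as some block $B$ covers no heavy cell and $\partial B$ is outside the subgroup generated so far, add $B$ to the family. Each step at least doubles this subgroup, so there are at most $rn\log_2N$ steps. Therefore the final set $H$ of heavy cells satisfies
$$|H|\leq r\cdot rn\log_2N/D\leq\varepsilon n.$$

Next, for each $x\in H$ in turn, choose a block $B_x$ that covers $x$ and whose other cells are neither heavy nor covered by an earlier $B_{x'}$. To do so, begin with a pair of type $x$ and add one vertex at a time. At most $(r+1)|H|$ cells are forbidden, so by (F1) at most $k(r+1)\varepsilon n<n$ of the $n$ choices for the next vertex are excluded. Adding all the $B_x$ gives the family $\mathfrak{A}_K$, and (1) holds with $C=D+1$.

To prove (2), call a transversal pair {\em light} if its type is not in $H$. Given at most $3k$ vertices and a point $j\in K$, (F1) and the inequality $3k\varepsilon<1$ show that some vertex $(j,y)$ forms only light pairs with the given vertices whose first coordinate is not $j$. We call such a vertex {\em generic} for the given ones.

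Let $a_1,a_2,a_3$ be distinct vertices of a block $B$, and let $a_t'$ have the same first coordinate as $a_t$. For $S\subseteq\{1,2,3\}$, let $B_S$ be obtained from $B$ by replacing $a_t$ with $a_t'$ for all $t\in S$. Then
\begin{equation}\label{eq:cube}
\sum_{S\subseteq\{1,2,3\}}(-1)^{|S|}\partial B_S=0,
\end{equation}
because each pair of points of $K$ misses at least one of the three positions. We now show in three steps that $\partial B\in\Lambda$.

(a) {\em All pairs of $B$ are light.} Then $\partial B\in\Lambda$, since the first stage has stopped.

(b) {\em Exactly one pair $\{a_1,a_2\}$ of $B$ is not light.} Let $x$ be its type. Call a block {\em good} if it contains $a_1$ and $a_2$ and all its other pairs are light. By (F2), some right translate $B^*$ of $B_x$ is good, and $\partial B^*=\partial B_x\in\Lambda$.

Suppose that two good blocks $P$ and $P'$ differ in one vertex, say $a_3\in P$ and $a_3'\in P'$. Choose $a_1'$ generic for $P\cup P'$, and then $a_2'$ generic for $P\cup P'\cup\{a_1'\}$. Apply (\ref{eq:cube}) to $P$. The six blocks $P_S$ with $S\cap\{1,2\}\neq\emptyset$ have only light pairs, so (a) gives $\partial P-\partial P'\in\Lambda$.

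Now form a good block $B''$ by adding $k-2$ vertices to $\{a_1,a_2\}$, each generic for $B\cup B^*$ and the vertices added before it. We can pass from $B$ to $B''$, and from $B^*$ to $B''$, by replacing one vertex at a time, and all intermediate blocks are good. Hence $\partial B-\partial B^*\in\Lambda$, and so $\partial B\in\Lambda$.

(c) {\em The general case.} Use induction on the number of vertices of $B$ that lie in a pair of $B$ that is not light. If there are at most two, then (a) or (b) applies. Otherwise let $a_1,a_2,a_3$ be three of them, and choose each $a_t'$ generic for $B$ and the $a'_{t'}$ chosen before it. Every $B_S$ with $S\neq\emptyset$ has fewer such vertices than $B$, so $\partial B\in\Lambda$ by (\ref{eq:cube}). \qed

\begin{corollary}\label{cor:modN}
There is a constant $C'=C'(v,k,N)$ such that, whenever $(v,k,mn;G)$ is admissible, some family $\mathfrak{C}$ of blocks covers every cell at most $C'$ times and satisfies $\partial\mathfrak{C}\equiv m\one\pmod{N}$.
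\end{corollary}

\Proof By Lemmas \ref{lem:inv} and \ref{lem:gen}, $m\one$ is congruent modulo $N$ to a combination of the vectors $\partial B$, $B\in\bigcup_K\mathfrak{A}_K$. Take the coefficients in $\{0,1,\ldots,N-1\}$ and use them as multiplicities. Then $C'=(N-1)\binom{v-2}{k-2}C$ will do. \qed

\section{GBRDs of large multiplicity}

In this section $v\geq k+2$, and we fix
$$N=k(k-1),\qquad r=\binom{k}{2},\qquad t=\binom{k+2}{2}.$$
The first lemma is the case of strength two of the local decoders of \cite{gj,w73} (see also \cite{k3}).

\begin{lemma}\label{lem:dec}
Let $Z$ be a transversal $(k+2)$-set and let $x$ be a cell covered by $Z$. There are integers $\psi_B$ with $|\psi_B|\leq k^2$, indexed by the $k$-subsets $B$ of $Z$, such that $\sum_B\psi_B\,\partial B$ has entry $N$ at $x$ and $0$ elsewhere.
\end{lemma}

\Proof Let $e$ be the pair of $Z$ of type $x$. Put $\psi_B=2$, $-(k-2)$ or $(k-1)(k-2)$ according as $|B\cap e|=2$, $1$ or $0$. The pair $e$ receives total weight $2\binom{k}{2}=N$. A pair meeting $e$ in one vertex receives $2\binom{k-1}{2}-(k-1)(k-2)=0$. A pair disjoint from $e$ receives $2\binom{k-2}{2}-2(k-2)^2+(k-1)(k-2)=0$. \qed

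\begin{theorem}\label{thm:BF}{\rm (Beck and Fiala \cite{bf})}
Let $M$ be a $(0,1)$-matrix with at most $t$ ones in each column, and let $w$ be a real vector. Then each entry of $w$ can be rounded up or down to an integer so that the resulting vector $w'$ satisfies $\|Mw-Mw'\|_\infty\leq t$.
\end{theorem}

\begin{lemma}\label{lem:near}
For every $C'\geq0$ there is a constant $m_0$, depending only on $k$ and $C'$, with the following property. If $m\geq m_0$ and $y\in(N\Z)^X$ satisfies $|y_x-m|\leq C'$ for all $x\in X$, then $y=\partial\mathfrak{B}$ for some family $\mathfrak{B}$ of blocks.
\end{lemma}

\Proof Put $W=2tk^2$ and $L=m/(rW)$. Every cell is covered by the same number of transversal $(k+2)$-sets, and each of these sets covers $t$ cells. Give them all the same positive weight, chosen so that each cell receives total weight $L$. By Theorem \ref{thm:BF} there is a family $\mathfrak{Z}$ of transversal $(k+2)$-sets in which each cell $x$ is covered $d_x$ times, with $|d_x-L|\leq t$.

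For each member $Z$ of $\mathfrak{Z}$, give weight $W$ to each $k$-subset of $Z$. A pair of $Z$ lies in $r$ of these subsets, so the cell $x$ receives total weight $rWd_x$. This is a multiple of $N=2r$, since $W$ is even. Write $y_x-rWd_x=Nz_x$. Then
$$|z_x|\leq C'+rWt\leq L-t\leq d_x,$$
provided that $m\geq m_0:=rW(C'+rWt+t)$.

For each cell $x$ choose $|z_x|$ distinct members of $\mathfrak{Z}$ that cover $x$. On each of them add the weights of Lemma \ref{lem:dec}, multiplied by the sign of $z_x$. Every cell $x$ now receives total weight $y_x$. Each member of $\mathfrak{Z}$ is chosen at most once for each of its $t$ cells, so each weight has changed by at most $tk^2<W$. Thus all weights are positive integers, and they define $\mathfrak{B}$. \qed

\noindent{\bf Proof of Theorem \ref{thm:index} \ } Necessity is Proposition \ref{prop:nec}. Take $C'=C'(v,k,N)$ from Corollary \ref{cor:modN} and the corresponding $m_0$ from Lemma \ref{lem:near}. Neither depends on $G$. Let $(v,k,mn;G)$ be admissible with $m\geq m_0$, and let $\mathfrak{C}$ be given by Corollary \ref{cor:modN}. Lemma \ref{lem:near} applies to $y=m\one-\partial\mathfrak{C}$. The resulting family $\mathfrak{B}$, together with $\mathfrak{C}$, is the required design. \qed

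\begin{corollary}\label{cor:DM}
For every $k\geq3$ there is a positive integer $\mu=\mu(k)$ such that every finite group $G$ has a $(G,k,\mu)$ difference matrix.
\end{corollary}

\Proof Fix a multiple $m$ of $8k(k-1)$ with $m\geq m_0(k+2,k)$. By Theorem \ref{thm:index}, a GBRD$(k+2,k,mn;G)$ exists for every $G$. For each block and each of the $k!$ orderings of its support, write down the values of the block as a column. In any two rows, each element of $G$ occurs as a quotient $\mu=(k-2)!\,(k+2)(k+1)m$ times. \qed

\section{Asymptotic existence of GBRDs}

\subsection{Designs on a prime power number of points}

Let $q\equiv1\pmod e$ be a prime power and let $\omega$ be a primitive element of $\F_q$. Write $C_0$ for the subgroup of index $e$ in $\F_q^*$, and $C_i=\omega^iC_0$ for $i\in\Z_e$. We need the following consequence of Weil's character sum estimate.

\begin{theorem}\label{thm:weil}{\rm \cite{bp,cj}}
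For all $e$ and $k$ there is a constant $Q(e,k)$ with the following property. If $q\equiv1\pmod e$ is a prime power with $q>Q(e,k)$, if $b_1,\ldots,b_j$ are distinct elements of $\F_q$ with $j\leq k$, and if $i_1,\ldots,i_j\in\Z_e$, then some $x\in\F_q$ satisfies $x-b_l\in C_{i_l}$ for $1\leq l\leq j$.
\end{theorem}

The next proof is the lifting of strong difference families introduced by Buratti \cite{b99}, with cyclotomic classes assigned to the differences in advance as in \cite{bp,cfw}. The bound on $q$ in that method depends on the index of the family but not on the order of the group, which is why Corollary \ref{cor:DM} is useful.

\begin{lemma}\label{lem:prime}
Let $e=k(k-1)\mu(k)$, and let $q\equiv e+1\pmod{2e}$ be a prime power with $q>Q(e,k)$. Then a GBRD$(q,k,n;G)$ exists for every finite group $G$.
\end{lemma}

\Proof Let $(d_{a,c})$ be a $(G,k,\mu)$ difference matrix, where $\mu=\mu(k)$. For $g\in G$ the set
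$$T_g=\{(c,a,b):a<b,\ d_{a,c}d_{b,c}^{-1}=g\}$$
has $\mu\binom{k}{2}=e/2$ elements. Choose a map $\pi$ on $\bigcup_gT_g$ that sends each $T_g$ bijectively onto $\{0,1,\ldots,e/2-1\}$. For each column $c$, use Theorem \ref{thm:weil} to choose $\phi_{1,c},\ldots,\phi_{k,c}\in\F_q$ in turn so that
$$\phi_{b,c}-\phi_{a,c}\in C_{\pi(c,a,b)}\qquad\mbox{for all }a<b.$$
The congruence on $q$ gives $-1\in C_{e/2}$.

Fix $g\in G$, and consider all $(c,a,b)$ with $a\neq b$ and $d_{a,c}d_{b,c}^{-1}=g$. For those with $a<b$, the differences $\phi_{b,c}-\phi_{a,c}$ meet each of $C_0,\ldots,C_{e/2-1}$ once. Those with $a>b$ are the reverses of the members of $T_{g^{-1}}$, so their differences meet each of $C_{e/2},\ldots,C_{e-1}$ once. Thus every class is met exactly once.

On the point set $\F_q$ take the blocks
$$\{(\sigma\phi_{a,c}+z,\,d_{a,c}):1\leq a\leq k\},\qquad 1\leq c\leq\mu n,\ \sigma\in C_0,\ z\in\F_q.$$
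Let $x,y\in\F_q$ be distinct and let $g\in G$. Exactly one triple $(c,a,b)$ with quotient $g$ has $\phi_{b,c}-\phi_{a,c}$ in the class of $y-x$. The equations $\sigma\phi_{a,c}+z=x$ and $\sigma\phi_{b,c}+z=y$ then determine $\sigma$ and $z$. So $(x,y)$ receives the label $g$ exactly once. \qed

\subsection{Spreading the blocks}

The following is Wilson's block spreading construction \cite{w75}, with the labels carried along.

\begin{construction}\label{con:spread}
Let $q$ be a prime power and $d=u^2$. If there exist a GBRD$(u,k,q\lambda;G)$ and a GBRD$(q^d,k,\lambda;G)$, then there exists a GBRD$(uq^d,k,\lambda;G)$.
\end{construction}

\Proof Put $m=\lambda/n$. Let $F=\F_{q^d}=\F_q(\theta)$, let $T:F\rightarrow\F_q$ be the trace, and put $t_i=\theta^i$ for $i\in[u]$. These elements are distinct.

For fixed $j$, the elements $1/(t_j-t_i)$ with $i<j$ are linearly independent over $\F_q$. Indeed, after clearing denominators, a linear relation among them becomes a polynomial equation in $\theta$ of degree less than $d$. So the same relation holds among the rational functions $1/(\xi^j-\xi^i)$ in an indeterminate $\xi$. These have poles of distinct orders at $0$, and the relation is trivial.

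In the GBRD$(u,k,q\lambda;G)$ each cell $(i,j,g)$ is covered by $qm$ blocks $B$. Assign values $\alpha_{ij}(B)\in\F_q$ to these blocks, using each value $m$ times. Now let $B=(K,\beta)$ be any block. By the independence just shown and the nondegeneracy of the trace form, we can choose $x_j\in F$ for $j\in K$, in increasing order of $j$, so that
$$T\left(\frac{x_j-x_i}{t_j-t_i}\right)=\alpha_{ij}(B)\qquad\mbox{for all }i<j\mbox{ in }K.$$
On the point set $[u]\times F$, replace $B$ by the blocks
$$\{((i,\,x_i+t_iy+z),\,\beta(i)):i\in K\},\qquad y\in\ker T,\ z\in F.$$
Let $i<j$ lie in $K$ and let $a,b\in F$. The equations $x_i+t_iy+z=a$ and $x_j+t_jy+z=b$ have a unique solution $(y,z)\in F^2$, and $y\in\ker T$ if and only if $T((b-a)/(t_j-t_i))=\alpha_{ij}(B)$. It follows that any two points with different first coordinates receive each label exactly $m$ times. To finish, place a GBRD$(q^d,k,\lambda;G)$ on each set $\{i\}\times F$. \qed

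\subsection{All large admissible orders}

For a set $\mathcal{K}$ of integers, a PBD$(v,\mathcal{K})$ is a family of subsets of a $v$-set, with sizes in $\mathcal{K}$, such that any two points lie in exactly one member. Placing a design on each member gives the following.

\begin{construction}\label{con:PBD}
If there exist a PBD$(v,\mathcal{K})$ and a GBRD$(h,k,\lambda;G)$ for every $h\in\mathcal{K}$, then there exists a GBRD$(v,k,\lambda;G)$.
\end{construction}

\begin{theorem}\label{thm:wilson}{\rm (Wilson \cite{w75})}
Let $\mathcal{K}$ be a nonempty finite set of integers greater than $1$. There is a constant $v(\mathcal{K})$ such that a PBD$(v,\mathcal{K})$ exists whenever $v\geq v(\mathcal{K})$, $\gcd\{h-1:h\in\mathcal{K}\}$ divides $v-1$, and $\gcd\{h(h-1):h\in\mathcal{K}\}$ divides $v(v-1)$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thm:main} \ } We first fix some constants, all depending on $k$ only. By Dirichlet's theorem there is a prime $p$ that satisfies the hypotheses on $q$ in Lemma \ref{lem:prime}. Put
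$$M=8k(k-1)p(p-1),\qquad U=\{k+2,k+3,\ldots,k+1+M\}.$$
Choose a prime $q\equiv1\pmod M$ such that $q\geq v(\{p\})$ and $q\geq m_0(u,k)$ for all $u\in U$. For $u\in U$ put $w_u=uq^{u^2}$. Let $v_0(k)$ be the largest of $k+2$ and the numbers $v(\{p,w_u\})$, $u\in U$.

Now let $(v,k,\lambda;G)$ be admissible with $v\geq v_0(k)$, and take $u\in U$ with $u\equiv v\pmod M$. Repeating the design of Lemma \ref{lem:prime} gives a GBRD$(p,k,\lambda;G)$. Since $q^{u^2}\equiv1\pmod{p(p-1)}$, Theorem \ref{thm:wilson} and Construction \ref{con:PBD} give a GBRD$(q^{u^2},k,\lambda;G)$.

Conditions (N2) and (N3) depend on $v$ only modulo $8k(k-1)$, and (N4) is vacuous for $u>k$. Hence $(u,k,q\lambda;G)$ is admissible. Its multiplicity is at least $q\geq m_0(u,k)$, so a GBRD$(u,k,q\lambda;G)$ exists by Theorem \ref{thm:index}. Construction \ref{con:spread} then yields a GBRD$(w_u,k,\lambda;G)$.

Finally, $v\equiv w_u\pmod{p(p-1)}$. Therefore $\gcd(p-1,w_u-1)$ divides $v-1$, and $\gcd(p(p-1),w_u(w_u-1))$ divides $v(v-1)$. By Theorem \ref{thm:wilson} a PBD$(v,\{p,w_u\})$ exists, and Construction \ref{con:PBD} completes the proof. \qed

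\section{GBRDs with block size $3$}

Theorem \ref{thm:main} leaves finitely many values of $v$. For these we treat small and large groups separately.

\begin{lemma}\label{lem:fixed}
Fix $G$ and $v\geq k\geq3$. A GBRD$(v,k,\lambda;G)$ exists for all but finitely many admissible $\lambda$.
\end{lemma}

\Proof Let $m_1$ be the least admissible multiplicity, and let $\Lambda\leq\Z^X$ be generated by all vectors $\partial B$. By Lemma \ref{lem:inv}, the image of $m_1\one$ in the finitely generated abelian group $\Z^X/\Lambda$ is divisible by every positive integer, and so is zero. Thus $m_1\one=\partial\Phi$ for some integer combination $\Phi$ of blocks. The family $\Omega$ of all blocks is a GBRD, of multiplicity $m_2$ say, and $m_1\mid m_2$. Write an admissible multiplicity as $m=jm_1+lm_2$ with $0\leq j<m_2/m_1$. If $m$ is large, then $j\Phi+l\Omega$ has nonnegative coefficients, and it is the required design. \qed

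A {\em $p$-random} subset of $G$ contains each element independently with probability $p$. We use the following theorem for constant $p$ only.

\begin{theorem}\label{thm:MP}{\rm (Theorem 1.1 in \cite{mp})}
Fix $0<p\leq1$, and let $R_1,R_2,R_3$ be independent $p$-random subsets of a group $G$ of order $n$. With probability tending to $1$ as $n\rightarrow\infty$, the following holds. Whenever $Y_1,Y_2,Y_3\subseteq G$ have equal sizes,
$$\sum_{i=1}^3|Y_i\,\triangle\,R_i|\leq p^{10^{30}}n/(\log n)^{10^{30}}\qquad\mbox{and}\qquad\sum Y_1+\sum Y_2=\sum Y_3,$$
there is a bijection $\varphi:Y_1\rightarrow Y_2$ such that $x\mapsto x\varphi(x)$ is a bijection from $Y_1$ onto $Y_3$.
\end{theorem}

For points $i<j<l$, the block $\{(i,xy),(j,y),(l,1)\}$ has labels $x$, $y$ and $xy$ on $(i,j)$, $(j,l)$ and $(i,l)$. So the conclusion of Theorem \ref{thm:MP} provides blocks with support $\{i,j,l\}$ whose labels on these three pairs run once through $Y_1$, $Y_2$ and $Y_3$.

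\begin{lemma}\label{lem:large}
Fix $v\geq3$ and $m\geq1$. If $n$ is sufficiently large and $(v,3,mn;G)$ is admissible, then a GBRD$(v,3,mn;G)$ exists.
\end{lemma}

\Proof First let $v=3$, and apply Theorem \ref{thm:MP} with $p=1$. If $s=0$, then $Y_1=Y_2=Y_3=G$ gives a design of multiplicity $1$. If $s\neq0$, then $m$ is even by (N4). Choose $w\in G$ with image $s$ in $A$, and apply the theorem to the two triples
$$(G\setminus\{1\},\ G\setminus\{1\},\ G\setminus\{w\}),\qquad (G\setminus\{w\},\ G\setminus\{1\},\ G\setminus\{1\}).$$
Adding two blocks with labels $(1,1,1)$ and $(w,1,w)$ gives a design of multiplicity $2$. In both cases, repetition gives multiplicity $m$.

Now let $v\geq4$, $p=1/(v-2)$ and $\lambda=mn$. Implied constants depend on $v$ and $m$ only. A {\em slot} is a pair $S=(J,\ell)$, where $J$ is a $3$-subset of $[v]$ and $\ell\in[m]$. For a $2$-subset $e$ of $[v]$, we write $e\subset S$ if $e\subset J$. We shall share out $m$ copies of $G$ among the slots containing $e$, so that Theorem \ref{thm:MP} applies in each slot.

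\medskip
\noindent{\em Step 1: sizes.} There are integers $n_S=pn+O(1)$ with $\sum_{S\supset e}n_S=mn$ for all $e$. To see this, write $\lambda=\lambda_0+6(v-2)h$ with $0\leq\lambda_0<6(v-2)$. Then $\lambda_0$ satisfies (N2), and Lemma \ref{lem:signed} gives integers $w_J=O(1)$ for $\lambda_0$. Split $w_J+6h$ into $m$ nearly equal integers $n_{(J,\ell)}$.

\medskip
\noindent{\em Step 2: sums.} There are elements $\sigma(e,S)\in A$, for $e\subset S$, such that
\begin{equation}\label{eq:slot}
\sigma(ij,S)+\sigma(jl,S)=\sigma(il,S)\qquad\mbox{for each slot $S$ on points } i<j<l,
\end{equation}
and $\sum_{S\supset e}\sigma(e,S)=ms$ for all $e$.

Let $\Gamma$ be the group of all vectors $(\sum_{S\supset e}\sigma(e,S))_e$ that arise from solutions of (\ref{eq:slot}). For any $a\in A$ and any two pairs with a common point, $\Gamma$ contains a vector with entry $a$ on the first pair, $\pm a$ on the second, and $0$ elsewhere. The sign is $+$ for any two of the pairs $12$, $13$, $14$. Adding two of these three vectors and subtracting the third gives the vector with the single entry $2a$ on $12$. Modulo $\Gamma$, any vector can be moved onto the pair $12$ without changing its coordinate sum modulo $2A$. Hence $\Gamma$ contains every vector whose coordinate sum lies in $2A$.

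It remains to check that $\binom{v}{2}ms\in2A$. If $\chi:A\rightarrow\Z_2$ is a nonzero homomorphism, then $n$ is even and $\chi(s)\equiv n/2\pmod2$. So $\chi(\binom{v}{2}ms)\equiv\lambda v(v-1)/4\equiv0\pmod 2$ by (N3). As this holds for every $\chi$, the claim follows.

\medskip
\noindent{\em Step 3: random partitions.} For each $e$ and $\ell$ independently, assign every element of $G$ to one of the $v-2$ slots $(J,\ell)\supset e$, uniformly and independently. Let $R(e,S)$ be the set assigned to $S$. The three sets belonging to one slot are independent and $p$-random. With probability tending to $1$:
\begin{itemize}
\item[(i)] the property in Theorem \ref{thm:MP} holds in every slot;
\item[(ii)] $|R(e,S)|=pn+O(n^{2/3})$ for all $e\subset S$;
\item[(iii)] for every $e$, all distinct slots $S,S'\supset e$ and every $g\neq1$, there are at least $p^4n/6$ disjoint pairs $\{x,gx\}$ with $x\in R(e,S)\setminus R(e,S')$ and $gx\in R(e,S')\setminus R(e,S)$.
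\end{itemize}
Here (ii) follows from Chernoff's bound. For (iii), $G$ contains at least $n/3$ disjoint pairs $\{x,gx\}$. Since $p\leq1/2$, each has the required property with probability at least $p^4$, independently of the others. Now apply Chernoff's bound and a union bound. Fix an outcome satisfying (i)--(iii).

\medskip
\noindent{\em Step 4: adjustment.} For each $e$ fix a slot $S_0\supset e$, and treat the other slots $S\supset e$ in turn. First move $O(n^{2/3})$ elements between the sets of $S$ and $S_0$, so that the set of $S$ has size $n_S$. An element is moved only into a set that does not already contain it. If the set of $S$ now has sum $\sigma(e,S)-a$ with $a\neq0$, choose $g\in G$ with image $a$. Take a pair $\{x,gx\}$ as in (iii) with $S'=S_0$, and exchange $x$ and $gx$ between the two sets. This corrects the sum. Only $O(n^{2/3})$ elements are moved in all, so by (iii) we can always use elements that have not been moved before.

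The sets belonging to $e$ still cover $G$ exactly $m$ times. By Steps 1 and 2, the set of $S_0$ therefore has size $n_{S_0}$ and sum $\sigma(e,S_0)$ as well. In each slot, the three sets now have equal sizes, their sums satisfy (\ref{eq:slot}), and they differ from the random sets in $O(n^{2/3})$ elements. By (i) they are the label sets of a family of blocks. The union of these families is a GBRD$(v,3,mn;G)$. \qed

\noindent{\bf Proof of Theorem \ref{thm:three} \ } By Theorem \ref{thm:main} we may assume $v<v_0(3)$. The least admissible multiplicity divides $48$, and a design of that multiplicity can be repeated to give all the others. So Lemma \ref{lem:large}, applied to finitely many pairs $(v,m)$, gives a constant $n_0$ such that there is no exception with $|G|\geq n_0$. Finitely many pairs $(v,G)$ remain, and by Lemma \ref{lem:fixed} each has finitely many exceptional $\lambda$. \qed

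\section{Concluding remarks}

We have shown that the elementary conditions (N1)--(N4) decide the existence of a GBRD$(v,k,\lambda;G)$ once $v$ exceeds a bound depending on $k$ alone. In particular, no further obstruction, arithmetic or group-theoretic, appears for large $v$.

The blocks with $z=0$ in the proof of Lemma \ref{lem:prime} form a difference family in $\F_q^+\times G$ relative to $\{0\}\times G$, with block size $k$ and index $1$. Thus one prime $q=q(k)$ gives such a relative difference family for all finite groups $G$ at once.

Theorem \ref{thm:three} does not prove the conjecture on block size three in full. Our constants are very large, and the finitely many undecided cases are beyond the reach of a computer search. For $k\geq4$ and $v<v_0(k)$, the existence of designs of least admissible multiplicity over large groups is also left open here. For $v=k$ it includes the existence of $k-1$ mutually orthogonal Latin squares based on $G$. It would be interesting to determine the least possible value of $\mu(k)$ in Corollary \ref{cor:DM}, and to extend Theorem \ref{thm:index} to $v=k$ and $v=k+1$, where the sets used in Lemma \ref{lem:dec} are not available.

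\end{document}
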